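\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{discussion}{Discussion}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{P_{\mathrm b}}

\title{\bf A Square-Root Law for the Number of Iterations of Graph-Based Codes over the Binary Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Message-passing decoding at a fraction $1-\eps$ of capacity has been conjectured to need order $1/\eps$ iterations for all sparse-graph codes. On the binary erasure channel, this lower bound is known for the standard graphs of the main turbo-like ensembles. We show that it depends on the choice of graph. When the code may be represented by any Tanner graph with checks of bounded degree, the optimal number of iterations for LT ensembles is $\Theta(1/\sqrt{\eps})$. The upper bound is attained by the unmodified flooding decoder. The lower bound holds for arbitrary degree distributions, and it also covers low-density parity-check and repeat-accumulate ensembles under all local changes of their graphs. We then construct codes whose graphs have maximal degree three and $O(\ln\frac1\eps)$ edges per information bit, and which are decoded in $O(\eps^{-0.91})$ iterations. The conjectured lower bound is therefore false for sparse graphs in general.
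\end{abstract}

\section{Introduction}

Several families of codes on graphs approach the capacity of the binary erasure channel (BEC) under message-passing decoding. They include low-density parity-check (LDPC) codes \cite{LMSS}, LT codes \cite{Luby}, irregular repeat-accumulate (IRA) codes \cite{PSU} and accumulate-repeat-accumulate (ARA) codes \cite{PS}. Two quantities measure the price of operating at a fraction $1-\eps$ of capacity. The number of edges per information bit governs the work of the decoder, and the number of iterations governs its delay.

Khandekar and McEliece \cite{KM} conjectured that these quantities scale like $\ln\frac1\eps$ and $\frac1\eps$, respectively. In the form recorded by Sahai and Grover \cite{SG}, the conjecture asserts that all sparse-graph codes need $\Omega(1/\eps)$ iterations. Sason and Wiechman \cite{SW} proved this bound on the BEC for LDPC, IRA and ARA ensembles with a non-vanishing fraction of degree-2 variable nodes. Polar codes point in the same direction. With scaling exponent $\mu\ge2$, the latency bound of Mondelli et al.\ \cite{MHCG} for simplified successive cancellation has order $\eps^{-(\mu-1)}$, which is never smaller than $1/\eps$.

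The dependence of the number of edges on the code and on its graph has been studied closely. The logarithmic lower bound of Sason and Urbanke \cite{SU} holds for every parity-check matrix of a code, and state nodes circumvent it \cite{PSU,PS}. Recent results on degrees for general channels are given by Kudekar and Urbanke \cite{KU}. The bounds of \cite{SW}, on the other hand, concern one particular graph for each code. Redundant checks have been studied as a means of removing stopping sets or raising thresholds (see, e.g., \cite{SV,Zhu}). To our knowledge, it was not known whether the choice of graph can change the order of the delay.

This paper shows that it can, and determines by how much for LT ensembles. Once the graph is free, the delay is governed by the logarithm of the size of the smallest tree of parity checks that recovers a bit. We prove that the optimal size is $\exp(\Theta(1/\sqrt\eps))$. We then show that part of the gain survives when the graph must be as sparse, in order of magnitude, as that of a capacity-approaching LDPC code.

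Several tools are borrowed. Evaluating a tree in logarithmic depth is classical \cite{Brent}; our Lemma~\ref{lem:short} is a Tanner-graph version of the argument of Ullman and Van Gelder \cite{UVG}. Checks with two unknown neighbors are exploited, to lower the error probability, by the decoder of Olmos et al.\ \cite{TEP}. Our degree distribution perturbs Luby's soliton distribution, and we analyze it in the Poisson model of Darling and Norris \cite{DN}. The lower bound uses Horton--Strahler numbers, whose connection with Newton's method is known \cite{EKL,PSS}. The sparse construction uses the polarization kernels of Fazeli et al.\ \cite{FHMV}. An inverse square root also appears in the work of Jiang et al.\ \cite{JMT} on parallel peeling. There it refers to the distance from the threshold of a fixed ensemble, which is bounded away from capacity.

Section~\ref{sec:prel} fixes the model. Section~\ref{sec:main} states and discusses the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:sum} concludes. An appendix verifies the properties of the degree distribution.

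\section{Preliminaries}\label{sec:prel}

\subsection{Tanner Graphs and Derivations}

The channel is a BEC with erasure probability $p\in(0,1)$ and capacity $C=1-p$. The variable nodes of a Tanner graph are the $n$ \emph{code bits}, which are transmitted, and \emph{state nodes}, which are not. Each check node requires its neighbors to sum to zero modulo~2. The graph \emph{represents} the code obtained by restricting its valid configurations to the code bits. Cycles and redundant checks are allowed. The \emph{graphical complexity} is the number of edges per information bit.

The decoder is always the standard message-passing decoder with the flooding schedule. Equivalently, the received bits are known initially, and a variable node is known after iteration $l$ if it was known before or if it has a check whose other neighbors were all known after iteration $l-1$. The \emph{bit erasure probability} is the expected fraction of code bits that remain unknown.

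\begin{definition}[Derivation]
A derivation of a variable node $v$ is a finite rooted tree whose vertices are labelled by variable nodes, with root label $v$. Every vertex either is a leaf labelled by a received bit, or is assigned a check adjacent to its label and has one child for each other neighbor of that check. Labels may repeat. The size of a derivation is its number of vertices.
\end{definition}

A node is known after $l$ iterations if and only if it has a derivation with at most $l$ assigned checks on every path from the root.

\subsection{Ensembles}\label{sec:ens}

An LT code has $k$ \emph{inputs}, which are state nodes, and $n$ \emph{outputs}, which are the code bits. Each output independently draws a degree $i$ from a distribution $\Omega(s)=\sum_i\Omega_is^i$ and then draws $i$ independent uniform inputs, called its \emph{slots}. The output is the sum of its slots. The standard graph has one check per output.

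The LDPC, IRA (systematic or not) and systematic ARA ensembles and their standard graphs are as in \cite{SW}, without pilot bits. All degree distributions are polynomials, and LDPC checks have degree at least two. We call the randomly attached edges \emph{interleaver edges}. In IRA and ARA codes, the checks of the last accumulator have independent numbers of interleaver edges, at least one each.

In all four families the design rate $R$ is the number of variable nodes minus the number of checks, divided by $n$. We use two standard facts behind density evolution \cite{RU}, both for neighborhoods of fixed radius as $n\to\infty$.
\begin{itemize}
\item[(F1)] On average, all but $o(n)$ nodes have a neighborhood that is a tree and contains no check of degree one.
\item[(F2)] Consider a check, or three consecutive checks of the last accumulator. The trees behind the interleaver edges, with their erasures, are asymptotically i.i.d. Their law does not depend on the degrees of these checks or on the erasures of their other neighbors.
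\end{itemize}

An ensemble \emph{achieves a fraction $1-\eps$ of capacity} if $R\to(1-\eps)C$ and decoding to completion on its standard graph leaves on average at most $\eps n+o(n)$ variable nodes unknown.

\begin{definition}[Local representation]
Let $G$ and $G'$ represent the same code. We say that $G'$ is $r$-local over $G$ if its variable nodes can be assigned linear forms in the variable nodes of $G$, each code bit being assigned itself, so that the forms around each check of $G'$ add up to a sum of at most $r$ checks of $G$.
\end{definition}

This permits any number of new state nodes and of redundant checks, provided that each new check follows from at most $r$ old ones.

\subsection{Notation}

Asymptotic notation in $\eps$ refers to $\eps\to0$. Implied constants are absolute in Theorem~\ref{th:up}, Lemmas~\ref{lem:short}--\ref{lem:fixed} and Proposition~\ref{prop}. Elsewhere they may depend on $p$ and on the exponent $\gamma$ of Theorem~\ref{th:sparse}.

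\section{Main Results}\label{sec:main}

\begin{theorem}{\bf[Upper bound on the number of iterations]}\label{th:up}
There are absolute constants $c,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ and $e^{-1/\sqrt\eps}\le\Pb\le\eps$. There is an LT ensemble that achieves a fraction $1-\eps$ of capacity and such that, for every
\[
n\ge\frac{c\,\ln(1/\Pb)}{(1-p)\,\eps^2},
\]
its codes are represented by Tanner graphs with checks of degree at most three on which the average bit erasure probability is at most $\Pb$ after
\[
l\le\frac{c}{\sqrt\eps}
\]
iterations. The graphs have size polynomial in $n$.
\end{theorem}

\begin{corollary}\label{cor:short}
For every small $\eps$ there is a code of rate at least $(1-\eps)C$ and length $O(\eps^{-2}\ln\frac1\eps)$, with a graph of size polynomial in $1/\eps$ and check degrees at most three, whose block erasure probability is at most $\eps$ after $O(\eps^{-1/2})$ iterations. With $O(\eps^{-1/2}\ln\frac1\eps)$ iterations, the variable degrees can also be made at most three.
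\end{corollary}

\begin{theorem}{\bf[Lower bound under a change of representation]}\label{th:low}
There are constants $c(p),\eps_0(p)>0$ with the following property. Consider an LT, LDPC, IRA or ARA ensemble that achieves a fraction $1-\eps$ of capacity, where $0<\eps\le\eps_0(p)$. Represent each code by a Tanner graph with check degrees at most $d$, where $d\ge3$. For LT codes this graph is arbitrary. For the other families, assume that it is $r$-local over the standard graph for some $r$ independent of $n$. If the average bit erasure probability after $l$ iterations is at most $p^2/20+o(1)$ as $n\to\infty$, then
\begin{equation}\label{eq:low}
l\,\log_2(d-1)\ \ge\ \frac{c(p)}{\sqrt\eps}-1 .
\end{equation}
\end{theorem}

The bound does not depend on $r$, on the degree distributions, or on the size and variable degrees of the new graph. No condition on degree-2 variable nodes is needed.

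\begin{corollary}
Fix $p$, $d\ge3$ and a target $0<\Pb\le p^2/20$, and let the block length tend to infinity. The minimal number of iterations, over all LT ensembles achieving a fraction $1-\eps$ of capacity and all their representations with check degrees at most $d$, is $\Theta(1/\sqrt\eps)$.
\end{corollary}

The graphs of Theorem~\ref{th:up} have many edges per bit. The next theorem shows that the $1/\eps$ law fails for sparse graphs as well.

\begin{theorem}{\bf[Sparse graphs with $o(1/\eps)$ iterations]}\label{th:sparse}
Fix $p\in(0,1)$ and $\gamma>9/10$. For every sufficiently small $\eps$ there is a binary linear code of rate at least $(1-\eps)C$ and length at most $\eps^{-5/2}$, represented by a Tanner graph with the following properties.
\begin{itemize}
\item All variable and check nodes have degree at most three.
\item The graphical complexity is $O(\ln\frac1\eps)$.
\item After $O(\eps^{-\gamma})$ iterations, all code bits are known with probability at least $1-\eps$.
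\end{itemize}
\end{theorem}

\begin{discussion}{\bf[On the Khandekar--McEliece conjecture]}
Disjoint copies of the code in Theorem~\ref{th:sparse} give arbitrarily long codes with bit erasure probability at most $\eps$ and the same degrees, complexity and delay. Thus the $\Omega(1/\eps)$ bound does not hold for all sparse-graph codes, even on the BEC with the standard decoder. There is no conflict with \cite{SW}, since our graphs have short cycles and redundant checks.
\end{discussion}

\begin{discussion}{\bf[On the origin of the square root]}
The following picture motivates the proofs. Near capacity, only about a fraction $\eps$ of the checks can be wasted. A check is wasted if its last two neighbors are recovered simultaneously by other checks. With $l$ iterations this has probability of order $1/l$. Additional state nodes let the decoder traverse a long chain of deductions quickly, so that a whole chain acts as one stage. The unavoidable waste then comes from \emph{three} neighbors being recovered in the same stage. With $T$ stages this has probability of order $1/T^2$.
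\end{discussion}

\begin{discussion}{\bf[On decoders other than message passing]}
The proof of Theorem~\ref{th:low} uses only that a recovered bit is a sum of at most $(d-1)^l$ received bits. Together with Proposition~\ref{prop} below, it shows that in the best LT ensembles $\exp(\Theta(1/\sqrt\eps))$ received bits are necessary and sufficient to determine a typical erased bit. This conclusion does not depend on the decoding algorithm.
\end{discussion}

\section{Derivation of the Bounds}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:up}}

Let $G$ be a Tanner graph without parallel edges, with $V$ variable nodes and check degrees at most three. Form $G^+$ by adding a state node $z_{uv}$ for each pair of distinct variable nodes, together with the following checks:
\begin{itemize}
\item[(a)] $z_{uv}+u+v=0$ for every pair;
\item[(b)] $z_{uv}+z_{vw}+z_{uw}=0$ for every triple;
\item[(c)] $z_{uv}+w=0$ whenever $u+v+w=0$ is a check of $G$, and $z_{uv}=0$ whenever $u+v=0$ is a check of $G$.
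\end{itemize}
Since (b) and (c) follow from (a) and the checks of $G$, the graph $G^+$ represents the same code. It has $O(V^3)$ new edges.

\begin{lemma}\label{lem:short}
A node with a derivation of size at most $2^j$ in $G$ is known after $5j+1$ iterations on $G^+$.
\end{lemma}

\begin{proof}
Fix a derivation, and let $|a|$ be the size of the subtree at vertex $a$. We identify vertices with their labels, and regard $z_{ab}$ as the known constant zero if $a$ and $b$ have the same label. We show by induction that, after $t_j=5j+1$ iterations,
\begin{itemize}
\item[(i)] $a$ is known whenever $|a|\le2^j$;
\item[(ii)] $z_{ab}$ is known whenever $b$ is a descendant of $a$ and $|a|-|b|\le2^j$.
\end{itemize}
For $j=0$, a childless vertex is received or has a check of degree one. If $|a|-|b|=1$, then $b$ is the only child of $a$ and (c) applies.

Suppose that $2^j<|a|\le2^{j+1}$. Let $c$ be a lowest vertex in the subtree of $a$ with $|c|>2^j$. Its children are known at time $t_j$, so $c$ is known at time $t_j+1$. Since $|a|-|c|<2^j$, the node $z_{ac}$ is known at time $t_j$. By (a), $a$ is known at time $t_j+2$.

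Suppose next that $2^j<|a|-|b|\le2^{j+1}$. Let $c$ be the last vertex on the path from $a$ to $b$ with $|a|-|c|\le2^j$, and let $c'$ be its successor. Then $|c'|-|b|<2^j$, so $z_{ac}$ and $z_{c'b}$ are known at time $t_j$. The other child of $c$, if there is one, has a subtree of size less than $2^{j+1}$ and is known at time $t_j+2$. By (c), $z_{cc'}$ is known at time $t_j+3$. Two applications of (b) give $z_{ab}$ at time $t_j+5$.
\end{proof}

To apply the lemma to an LT code, replace the check of an output with slots $v_1,\dots,v_i$ by the chain $y_1=v_1$ and $y_j=y_{j-1}+v_j$ for $2\le j\le i$. Here $y_i$ is the output and the other $y_j$ are new state nodes. Call the result the \emph{chain graph}. The main step is to show that its derivations are small.

\begin{proposition}\label{prop}
There is an absolute constant $c_0$ with the following property. Let
\[
1\le\ln\frac1\eta\le L\le\frac1{c_0\eta}.
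\]
There is a degree distribution $\Omega$ with maximal degree at most $(4L/\eta)^2$ and mean at most $c_0L$ such that, whenever
\[
k\ge c_0L\eta^{-2}\qquad\text{and}\qquad(1-p)n\ge(1+4\eta)k,
\]
each input has a derivation of size at most $\exp\bigl(c_0(\eta^{-1/2}+L)\bigr)$ in the chain graph with probability at least $1-4e^{-L}$.
\end{proposition}

\begin{proof}
We take $c_0$ sufficiently large; in particular $\eta\le1/c_0$ is small.

\medskip\noindent\emph{Step 1: The degree distribution.}
Put $D=\lceil3L/\eta\rceil$ and $J=D^2$, and write $(1-s)^{-1/2}=\sum_j\gamma_js^j$. Define
\[
H(s)=\sum_{j=1}^{J-1}\frac{s^j}{j}+\eta\sum_{j=0}^{J-1}\gamma_js^j,\qquad
\omega(s)=\int_0^sH(u)\,du+\frac{3L}{D}\,s^D,
\]
and let $\Omega=\omega/\omega(1)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:H}
We have $1\le\omega(1)\le1+3\eta$ and $\omega'(1)=O(L)$. Moreover,
\begin{align}
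H(1-x)&\ge\ln\frac1x+\frac{0.9\,\eta}{\sqrt x},&&1/D\le x\le1,\label{eq:H1}\\
(1-s)H''(s)&\le\tfrac32H'(s),&&0\le s\le1.\label{eq:H2}
\end{align}
\end{lemma}

By Chernoff bounds, a Poisson variable of mean $k\omega(1)$ exceeds the number of received outputs with probability at most $2e^{-\Omega(\eta^2k)}\le e^{-L}$. Discarding outputs creates no derivations. At this cost in probability, we may therefore assume that the number of received outputs is Poisson with this mean.

Each ordered tuple of inputs then occurs as the slot list of an independent Poisson number of received outputs, which we call \emph{equations}. Split them into two independent families according to the two terms of $\omega$. The \emph{main} equations correspond to $\int H$, and the \emph{final} equations, of degree $D$, to the last term.

\medskip\noindent\emph{Step 2: The recovered sets.}
Let $B_0=\emptyset$. Form $B_{t+1}$ by adding to $B_t$ every input that occupies the only slot outside $B_t$ of some main equation. Put
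\[
s_t=|B_t|/k,\qquad x_t=1-s_t,\qquad a_t=s_t-s_{t-1}.
\]
The sets $B_1,\dots,B_t$ are found by examining only tuples with at most one slot outside $B_{t-1}$. For $v\notin B_t$, let $\mathcal T_t(v)$ be the set of tuples not yet examined that have $v$ in one slot and all other slots in $B_t$. These sets are disjoint. Given the past, they contain independent Poisson numbers of equations, with common mean
\[
\Delta_t=H(s_t)-H(s_{t-1})\quad(t\ge1),\qquad\Delta_0=H(0).
\]
By the memoryless property, $(B_t)$ has the same law as the sequence defined by $B_{t+1}=\{v:E_v\le H(s_t)\}$, where the $E_v$ are independent exponential variables of mean one.

Fix $x\in[1/D,1]$ and put $g=\eta/\sqrt x$. Then $g\le\eta\sqrt D\le1$. By \eqref{eq:H1}, the number of inputs with $E_v>H(1-x)$ is binomial with mean at most $kxe^{-0.9g}\le kx(1-g/2)$. By Bernstein's inequality, it exceeds $kx(1-g/4)$ with probability at most
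\[
\exp(-kxg^2/40)=\exp(-k\eta^2/40).
\]
Take a union bound over the at most $k$ values of $x$ that are multiples of $1/k$. Since $k\exp(-k\eta^2/40)\le e^{-L}$, with probability at least $1-e^{-L}$ we have
\begin{equation}\label{eq:progress}
a_{t+1}\ge\tfrac14\eta\sqrt{x_t}\qquad\text{whenever }x_t\ge1/D.
\end{equation}
Condition on a sequence $(B_t)$ with this property, and let $\tau$ be the first time at which $x_\tau<1/D$. For $t<\tau$, \eqref{eq:progress} gives $\sqrt{x_t}-\sqrt{x_{t+1}}\ge\eta/8$. Hence $\tau\le8/\eta$.

\medskip\noindent\emph{Step 3: A recursion for the size.}
For each $v\in B_{t+1}\setminus B_t$, choose uniformly one of its equations in $\mathcal T_t(v)$ as its \emph{parent}. The evolution of the sets depends only on whether $\mathcal T_t(v)$ contains an equation. Given $(B_t)$, the parents are therefore independent, and each has a law proportional to the Poisson intensity on $\mathcal T_t(v)$. Define
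\[
\sigma(v)=1+\sum_u\sigma(u),
\]
where $u$ runs over the other slots of the parent of $v$. The input $v$ has a derivation of size at most $(J+1)\sigma(v)$ in the chain graph.

Let $\mu_t$ be the conditional mean of $\sigma(v)$ for $v\in B_t\setminus B_{t-1}$, and put $M_t=\sum_{j=1}^ta_j\mu_j$. Set $\mu_0=M_0=0$, and note that $\mu_1=1$.

Let $t\ge1$ and $v\in B_{t+1}\setminus B_t$. Mark by $\xi_j$ the other slots of the parent that lie in $B_j\setminus B_{j-1}$. Their numbers have the generating function
\[
\frac1{\Delta_t}\Bigl[H\Bigl(\sum_{j\le t}a_j\xi_j\Bigr)-H\Bigl(\sum_{j<t}a_j\xi_j\Bigr)\Bigr].
\]
The values $\sigma(u)$ for $u\in B_t$ are independent of this parent. Differentiating at $\xi_1=\dots=\xi_t=1$ therefore gives
\[
\mu_{t+1}=1+\frac{a_tH'(s_{t-1})}{\Delta_t}\,\mu_t+\frac{H'(s_t)-H'(s_{t-1})}{\Delta_t}\,M_t .
\]
The first fraction is at most one because $H$ is convex. By \eqref{eq:H2}, the second is at most $3/(2x_t)$. Thus
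\begin{equation}\label{eq:rec}
\mu_{t+1}\le1+\mu_t+\frac{3M_t}{2x_t},\qquad M_{t+1}=M_t+a_{t+1}\mu_{t+1}\qquad(0\le t<\tau).
\end{equation}

\medskip\noindent\emph{Step 4: Solving the recursion.}
Put $w_t=\eta^{-1/2}x_t^{-3/4}$ for $t<\tau$, and $w_\tau=w_{\tau-1}$. This sequence is nondecreasing. For $\Phi_t=\mu_t+w_tM_t$, the relations \eqref{eq:rec} give
\begin{align*}
\Phi_{t+1}&\le\frac{w_{t+1}}{w_t}\,(1+w_ta_{t+1})\,(\mu_{t+1}+w_tM_t)\\
&\le\frac{w_{t+1}}{w_t}\,(1+w_ta_{t+1})\Bigl(1+\frac3{2x_tw_t}\Bigr)(\Phi_t+1).
\end{align*}
By \eqref{eq:progress}, $3/(2x_tw_t)\le6w_ta_{t+1}$. Since $x^{-3/4}$ is decreasing,
\[
\sum_{t<\tau}w_ta_{t+1}\le\eta^{-1/2}\int_0^1x^{-3/4}\,dx=4\eta^{-1/2}.
\]
Also, $w_\tau/w_0\le D$. Iterating from $\Phi_0=0$, we obtain
\begin{equation}\label{eq:mu}
\max_{t\le\tau}\mu_t\le\mu^*:=\frac{8D}{\eta}\exp\Bigl(\frac{28}{\sqrt\eta}\Bigr).
\end{equation}

\medskip\noindent\emph{Step 5: The remaining inputs.}
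For $v\notin B_\tau$, the number of final equations with $v$ in one slot and all other slots in $B_\tau$ is Poisson with mean $3Ls_\tau^{D-1}\ge3L/e>L$. Except with probability $e^{-L}$, such an equation exists. Use one as the parent of $v$. Its other slots are uniform in $B_\tau$, so $\sigma(v)$ has conditional mean at most $1+D\mu^*$.

In either case, Markov's inequality shows that $\sigma(v)\le(1+D\mu^*)e^L$ except with probability $e^{-L}$. There are four exceptional events, each of probability at most $e^{-L}$. Since $\ln D$ and $\ln(1/\eta)$ are $O(L)$, the proposition follows from \eqref{eq:mu}.
\end{proof}

Call an input \emph{bad} if it has no derivation of the size stated in Proposition~\ref{prop}. An output without bad slots has a derivation of size $\exp(O(\eta^{-1/2}+L))$. By Lemma~\ref{lem:short}, it is known after $O(\eta^{-1/2}+L)$ iterations on $G^+$, where $G$ is the chain graph.

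To prove Theorem~\ref{th:up}, take
\[
\eta=\eps/8,\qquad L=3\ln(1/\Pb),\qquad k=\lceil(1-\eps)(1-p)n\rceil .
\]
The hypotheses of Proposition~\ref{prop} hold for small $\eps_0$ and large $c$, and $L\le3/\sqrt\eps$. The slots of an erased output are independent of the set of bad inputs. Hence an output is erased and has a bad slot with probability at most $4c_0Le^{-L}\le\Pb^2$. This proves the bound on the number of iterations. The same estimates show that at most $\eps n$ nodes of the standard graph remain unknown on average. \qed

\medskip
We also need individual codes.

\begin{lemma}\label{lem:fixed}
Assume the hypotheses of Proposition~\ref{prop} and $12ke^{-L}<1$. There is a code of length $n$ and dimension $k$, represented by a graph with check degrees at most three and $O((nL)^3)$ edges, on which all code bits are known after $O(\eta^{-1/2}+L)$ iterations with probability at least $1-12ke^{-L}$.
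\end{lemma}

\begin{proof}
The chain graph has $O(nL)$ variable nodes on average, and a bad input exists with probability at most $4ke^{-L}$. By Markov's inequality, some realization has both its number of nodes and its failure probability within three times these bounds. All its inputs are recoverable for some erasure pattern, so its dimension is $k$. Use $G^+$.
\end{proof}

A variable node of degree $\Delta>3$ can be replaced by a balanced binary tree of copies joined by checks of degree two. Doing so at every node makes all variable degrees at most three. It multiplies the number of edges by $O(1)$ and the number of iterations by $O(\log\Delta_{\max})$. We call this \emph{degree reduction}. Corollary~\ref{cor:short} follows from Lemma~\ref{lem:fixed}, with $\eta=\eps/8$ and $L=6\ln(1/\eps)$, and degree reduction.

\subsection{Proof of Theorem~\ref{th:low}}

Let $G$ be the standard graph and $G'$ the given representation. Put
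\[
K=(d-1)^l,\qquad T=\lfloor\log_2K\rfloor .
\]
We first transfer derivations from $G'$ to $G$. We then show that they force many checks of $G$ to be wasted.

\begin{lemma}\label{lem:transfer}
There is an integer $h$, independent of $n$, such that all but $o(n)$ of the erased code bits known after $l$ iterations on $G'$, on average, have a derivation in $G$ with distinct labels, height at most $h$ and at most $K$ leaves.
\end{lemma}

\begin{proof}
Such a bit $v$ has a derivation in $G'$ with at most $K$ assigned checks and at most $K$ received leaves. Summing its checks gives a relation
\[
v+\sum_{u\in U}u=0,
\]
valid for all codewords, where $U$ is a set of at most $K$ received bits.

If $G'$ is $r$-local, the left side is the sum of a set $A$ of at most $rK$ checks of $G$. For an LT code, the relation holds for all values of the inputs. The inputs therefore cancel in the sum of the checks of the outputs in $U\cup\{v\}$, and we let $A$ be this set of at most $K+1$ checks. Let $h$ be the bound on $|A|$. By (F1), we may assume that the neighborhood of $v$ of radius $2h+2$ is a tree without checks of degree one.

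Assign to $v$ an adjacent check in $A$. Each other neighbor of this check either lies in $U$, in which case it is a leaf, or is adjacent to an even number of checks in $A$, in which case we assign it a second one. Continue in this way. Since the neighborhood is a tree, no node or check repeats. The process ends within $h$ generations, and all its leaves are distinct elements of $U$.
\end{proof}

The \emph{level} (Horton--Strahler number) of a leaf is zero. If the largest level among the children of a vertex is $j$, the vertex has level $j$ when exactly one child attains it, and level $j+1$ otherwise. A tree of level $j$ has at least $2^j$ leaves. The derivations in Lemma~\ref{lem:transfer} therefore have level at most $T$.

\medskip\noindent\emph{A staged decoder.}
Run extrinsic message passing on $G$ in stages $j=0,\dots,T$, each consisting of $h+1$ iterations. Known messages remain known, and those sent by received bits become known at the start of stage~0. We impose one restriction. In stage $j$, a check sends a new known message along an edge only if its other incoming messages are all known and \emph{at most one of them became known during stage $j$}.

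Consider a derivation from Lemma~\ref{lem:transfer}. A vertex of level $j$ has at most one child of level $j$, and its other children have lower levels. By induction on the height, it receives a known message from its assigned check by the end of stage $j$. Thus every bit covered by the lemma is recovered by the end of stage $T$.

After stage $T$, decode to completion without the restriction. Let each recovered node that was not received \emph{pick} a check that first supplied its value. All other neighbors of this check were known earlier, so no check is picked twice.

Let $V$ be the number of variable nodes of $G$. There are $V-Rn$ checks, and on average $V-Cn$ variable nodes are not received. The expected number $W$ of unpicked checks therefore satisfies
\begin{equation}\label{eq:waste}
W\le(C-R)n+\eps n+o(n)\le2\eps n+o(n).
\end{equation}

By (F2), the stages in which the messages entering a check along its interleaver edges become known are asymptotically i.i.d. Let $\pi_j$ be the limiting probability that such a message is known by the end of stage $j$, and put $\pi_{-1}=0$. We omit $o(n)$ terms from now on.

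\begin{lemma}\label{lem:tie}
For an LDPC ensemble, let $\mathcal C$ be the set of checks of degree at least three. For an LT ensemble, let it be the set of checks of received outputs of degree at least three. If on average $N$ checks of $\mathcal C$ are picked during stages $0,\dots,T$, then
\[
W\ge\frac{N^3}{16\,n^2\,(T+1)^2}.
\]
\end{lemma}

\begin{proof}
Say that a check \emph{ties} at stage $j$ if all its incoming messages are known by the end of stage $j$ and at least three became known in that stage. Such a check sends no known message before stage $j+1$, when all its neighbors have been recovered. It is never picked.

Take a check in $\mathcal C$ with $i$ interleaver edges, and divide them into three groups whose sizes $i_1,i_2,i_3$ differ by at most one. It ties at stage $j$ if the last message of each group becomes known in stage $j$. This has probability
\begin{equation}\label{eq:groups}
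\prod_{g=1}^3\bigl(\pi_j^{i_g}-\pi_{j-1}^{i_g}\bigr)\ge\frac12\bigl(\pi_j^{i/3}-\pi_{j-1}^{i/3}\bigr)^3 .
\end{equation}
Indeed, with $u=\pi_{j-1}/\pi_j$, concavity and monotonicity of $t\mapsto1-u^t$ give
\[
1-u^{i_g}\ge\min\{1,3i_g/i\}\,(1-u^{i/3}),
\]
and the product of the three minima is at least $9/16$.

Ties at different stages are disjoint events. Summing \eqref{eq:groups} over $j$ and applying H\"older's inequality, the check ties with probability at least $\pi_T^i/(2(T+1)^2)$. Hence
\[
W\ge\frac{Q}{2(T+1)^2},\qquad Q=\mathbb E\sum_{c\in\mathcal C}\pi_T^{\,i(c)},
\]
where $i(c)$ is the number of interleaver edges of $c$.

A check picked by the end of stage $T$ has at most one unknown incoming message at that time. One of two fixed halves of its interleaver edges is then entirely known. This has probability at most $2\pi_T^{\lfloor i/2\rfloor}\le2\pi_T^{i/3}$. Since $|\mathcal C|\le n$, H\"older's inequality gives $N\le2n^{2/3}Q^{1/3}$, which completes the proof.
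\end{proof}

It remains to show that $W\ge c'(p)\,n/(T+1)^2$ for some $c'(p)>0$.

\medskip\noindent\emph{LDPC ensembles.}
A check of degree two with both neighbors received is unpicked. By \eqref{eq:waste}, there are at most $2\eps n/(1-p)^2$ checks of degree two. At least $(p-p^2/20)n$ erased bits are recovered by the end of stage $T$. Hence $N\ge pn/2$ for small $\eps$, and Lemma~\ref{lem:tie} applies.

\medskip\noindent\emph{LT ensembles.}
An erased output is recovered by the end of stage $T$ with probability at least $19/20$, and in that case so is its first slot. This slot is a uniform input, independent of the received outputs. Hence at least $19k/20$ inputs are recovered on average.

For $\eps\le1/10$, the fraction of inputs that lie in no received output of degree at most two tends to
\[
\exp\Bigl(-\frac{\Omega_1+2\Omega_2}{1-\eps}\Bigr)\ge\frac1{10}.
\]
An input can pick only the check of a received output. Thus $N\ge k/20\ge(1-p)n/25$, and Lemma~\ref{lem:tie} applies again.

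\medskip\noindent\emph{IRA and ARA ensembles.}
The last accumulator has $m\ge pn$ checks and as many parity bits. Let $\Gamma$ be the generating function of the number of interleaver edges of one of these checks. On average, at most $p^2n/20\le pm/20$ parity bits are unknown after stage $T$. An erased parity bit is recovered only if one of its two checks has all its interleaver messages known. Hence $2\Gamma(\pi_T)\ge19/20$, and so $\Gamma(\pi_T)\ge1/3$.

Divide the accumulator into disjoint runs of three checks. Suppose that the two interior parity bits of a run are erased, its two end bits are received, and at each of its three checks the last interleaver message becomes known in stage $j$. This has probability
\[
p^2(1-p)^2\bigl(\Gamma(\pi_j)-\Gamma(\pi_{j-1})\bigr)^3 .
\]
A known message leaving one of the three checks along an interleaver edge needs the interleaver messages of the other two. These contributions meet at the middle check, where each is known no earlier than stage $j$. By the restriction, no such message is sent before stage $j+1$. Only the two interior bits can therefore pick these three checks, and one check is unpicked. Summing over $j$ and applying H\"older's inequality gives
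\[
W\ge\frac m3\cdot\frac{p^2(1-p)^2}{27\,(T+1)^2}.
\]

In every case, comparison with \eqref{eq:waste} gives $T+1\ge c(p)/\sqrt\eps$. Since $T\le l\log_2(d-1)$, this proves \eqref{eq:low}. \qed

\subsection{Proof of Theorem~\ref{th:sparse}}

We use polarization to confine the dense graphs of Lemma~\ref{lem:fixed} to a small fraction of the symbols.

Let $A$ be a nonsingular binary $b\times b$ matrix, and send $\mathbf x=\mathbf uA$ over a BEC with erasure probability $z$. Let $f_i(z)$ be the probability that $u_i$ is not a linear combination of $u_1,\dots,u_{i-1}$ and the received bits. The chain rule gives $\frac1b\sum_if_i(z)=z$. Fazeli, Hassani, Mondelli and Vardy \cite{FHMV} proved that, for $\alpha=1/\log b$ and a uniformly random nonsingular $A$, with probability tending to one as $b\to\infty$,
\begin{equation}\label{eq:kernel}
\sup_{0<z<1}\ \frac1b\sum_{i=1}^b\left(\frac{f_i(z)(1-f_i(z))}{z(1-z)}\right)^{\alpha}=O\bigl(b^{-1/2}\log b\bigr).
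\end{equation}
Fix a small $\nu>0$, to be chosen in terms of $\gamma$. Choose $b$ and $A$ such that $\alpha\le\nu$ and the supremum is at most $\kappa=b^{-1/2+\nu}$. Put
\[
\zeta=\eps^4,\qquad\delta=\eps^{1/5},\qquad L=10\ln\frac1\eps,\qquad M=\lceil2c_0^3L^3\delta^{-2}\rceil .
\]
Let $h$ be the least integer with $\kappa^h\le\eps^{4/5+5\nu}$, and put $n=Mb^h$. Then $b^h=O(\eps^{-8/5-O(\nu)})$. For small $\nu$ and $\eps$, it follows that $n\le\eps^{-5/2}$.

\medskip\noindent\emph{The outer codes.}
For each $z\in(0,1)$ we need a code of length $M$ and rate at least $1-z-\delta$. If $1-z\le\delta$, take the zero code, with a check of degree one on each bit. Otherwise apply Lemma~\ref{lem:fixed} with erasure probability $z$, length $M$ and
\[
\eta=\frac{\delta}{c_0L(1-z)},\qquad k=\Bigl\lfloor\frac{(1-z)M}{1+4\eta}\Bigr\rfloor .
\]
We have $\ln(1/\eta)\le L\le1/(c_0\eta)$ and $k\ge(1-z)M/2\ge c_0L\eta^{-2}$, so the lemma applies. Moreover,
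\[
k/M\ge1-z-4\delta/(c_0L)-1/M\ge1-z-\delta .
\]
The graph has $O((ML)^3)$ edges. It is decoded in $O(\sqrt{L/\delta})$ iterations with failure probability at most $12Me^{-L}$.

\medskip\noindent\emph{The construction.}
We define the code by a recursion tree. A vertex at depth $j$ has $Mb^{h-j}$ symbols and a parameter $z$. The root has the code bits as symbols and has $z=p$.
\begin{itemize}
\item If $z\le\zeta$, the symbols are unconstrained.
\item If $z\ge1-\zeta$, they are set to zero by checks of degree one.
\item Otherwise the vertex is \emph{mixed}. A mixed vertex at depth $h$ uses the outer code for $z$.
\item At a mixed vertex of smaller depth, divide the symbols into groups $\mathbf x$ of $b$ bits and write $\mathbf x=\mathbf uA$. The bits $u_i$ of all the groups are the symbols of the $i$th child, whose parameter is $f_i(z)$.
\end{itemize}
For each group, introduce a state node for every nonzero linear form in $\mathbf x$ and a check for every three forms that sum to zero. Join each $x_i$ and $u_i$ to its form by a check of degree two. This uses $O(1)$ edges per group. Any $x_i$ or $u_i$ that is a linear combination of known bits of the group becomes known within $b+2$ iterations.

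Iterating \eqref{eq:kernel} and applying Markov's inequality, the number of mixed vertices at depth $j$ is at most
\begin{equation}\label{eq:mixed}
b^j\kappa^j\Bigl(\frac{p(1-p)}{\zeta(1-\zeta)}\Bigr)^{\alpha}\le(b\kappa)^j\eps^{-4\nu}.
\end{equation}
In particular, the outer codes contain at most $\eps^{4/5+\nu}n$ symbols in total.

\medskip\noindent\emph{Rate and graphical complexity.}
The transformations are invertible and preserve the average of $z$. The rate is therefore at least
\[
1-p-\zeta-\delta\eps^{4/5+\nu}\ge(1-\eps)C
\]
for small $\eps$. The groups contribute $O(nh)=O(n\ln\frac1\eps)$ edges. The outer codes contribute
\[
O\bigl(\eps^{4/5+\nu}n\,M^2L^3\bigr)=O(\eps^{\nu}L^9n)=O(n)
\]
edges.

\medskip\noindent\emph{Error probability and number of iterations.}
Call a code bit \emph{available} if it is received. Recursively, call $u_i$ available if it is a linear combination of $u_1,\dots,u_{i-1}$ and the available bits of $\mathbf x$. At a vertex with parameter $z$, the symbols are available independently with probability $1-z$.

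By a union bound, with probability at least $1-n\zeta-12ne^{-L}\ge1-\eps$, all unconstrained symbols are available and every outer code can be decoded from its available symbols within the stated time. Assume this event.

Suppose that the available symbols of a mixed vertex of depth less than $h$ are known. Once its first $i-1$ children are completely known, the available symbols of child $i$ are known after $b+2$ further iterations. Once all its children are known, all its own symbols are known after $b+2$ further iterations. The flooding decoder makes every deduction as soon as it is possible. By induction over the recursion tree, it therefore finishes within $O(\sqrt{L/\delta})$ iterations per mixed vertex.

Since $b\kappa>1$, \eqref{eq:mixed} bounds the total number of mixed vertices by
\[
(h+1)\,b^h\eps^{4/5+\nu}=O\bigl(\eps^{-4/5-O(\nu)}\bigr).
\]
Degree reduction makes all degrees at most three at the cost of a factor $O(\ln\frac1\eps)$ in time. The number of iterations is thus $O(\eps^{-9/10-O(\nu)})$, which is $O(\eps^{-\gamma})$ for sufficiently small $\nu$. \qed

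\section{Summary and Conclusions}\label{sec:sum}

The decoding delay of a capacity-approaching code depends on the graph used to represent it, even in its exponent. Table~\ref{tab} compares the bounds of this paper with those for the standard graphs.

\begin{table}[hbt]
\centering
\begin{tabular}{|l|l|l|}\hline
Code family & Representation & Number of iterations\\ \hline\hline
LDPC, IRA, ARA & standard graph & $\Omega(1/\eps)$ \cite{SW}\\ \hline
LDPC, IRA, ARA & any local graph & $\Omega(1/\sqrt\eps)$ (Theorem~\ref{th:low})\\ \hline
LT & best graph & $\Theta(1/\sqrt\eps)$ (Theorems~\ref{th:up}, \ref{th:low})\\ \hline
Polar and LT & degree 3, $O(\ln\frac1\eps)$ edges per bit & $O(\eps^{-0.91})$ (Theorem~\ref{th:sparse})\\ \hline
\end{tabular}
\caption{Iterations at a fraction $1-\eps$ of the capacity of the BEC. The first row assumes a non-vanishing fraction of degree-2 variable nodes. The second and third assume bounded check degrees.}\label{tab}
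\end{table}

Three questions are left open. First, the lower bound is proved for the ensembles of Section~\ref{sec:ens}, and the matching upper bound for LT ensembles. We do not know whether some other linear code has a graph of polynomial size that needs substantially fewer than $1/\sqrt\eps$ iterations. Second, we do not claim that the exponent $9/10$ is optimal for graphs with $O(\ln\frac1\eps)$ edges per bit. Third, the arguments use the fact that a message on the BEC is either certain or erased, and they do not cover channels with errors.

\section*{Appendix: Proof of Lemma~\ref{lem:H}}

The coefficients $\gamma_j$ satisfy $\gamma_0=1$ and $\gamma_{j+1}/\gamma_j=(j+\frac12)/(j+1)$. By induction, $\gamma_j\le(j+1)^{-1/2}$.

The three contributions to $\omega(1)$ are $1-1/J$, a number between $\eta$ and $\eta\int_0^1(1-s)^{-1/2}\,ds=2\eta$, and $3L/D\le\eta$. Since $1/J\le\eta$, we get $1\le\omega(1)\le1+3\eta$. Also,
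\[
\omega'(1)=H(1)+3L\le1+\ln J+2\eta\sqrt J+3L=O(L).
\]

Without truncation, $H(1-x)$ would equal $\ln(1/x)+\eta/\sqrt x$. For $x\ge1/D$, the omitted terms sum to at most
\[
\frac{2(1-x)^J}{x}\le2De^{-D}\le\frac{\eta}{10}\le\frac{\eta}{10\sqrt x},
\]
because $D\ge3/\eta$ and $\eta$ is small. This proves \eqref{eq:H1}.

Finally, write $H'(s)=\sum_j\beta_js^j$. Then $\beta_j=1+\eta(j+1)\gamma_{j+1}$ for $j\le J-2$, and $\beta_j=0$ otherwise. The recursion for $\gamma_j$ gives $(j+1)\beta_{j+1}\le(j+\frac32)\beta_j$ for all $j$. Therefore
\[
(1-s)H''(s)=\sum_j\bigl((j+1)\beta_{j+1}-j\beta_j\bigr)s^j\le\tfrac32H'(s),
\]
which is \eqref{eq:H2}. \qed

\end{document}
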